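# Optimality of linear single-degree-of-freedom energy harvesters under colored stochastic excitation

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine whether a nonlinear spring can increase the power of a single-degree-of-freedom energy harvester of given mass and size. Joo and Sapsis showed that it cannot under monochromatic or white-noise excitation, and expected the same for every colored noise. We prove that the damping limits the correlation between any such harvester and a Gaussian excitation. It follows that the linear design is optimal, at every size, for every first-order rational acceleration spectrum. We also obtain a power bound at finite damping that is sharp for band-pass noise. We then show that the general expectation is false. Under a suitable ergodic Gaussian excitation, a Duffing oscillator outperforms all linear oscillators of its size by an arbitrarily large factor. Moreover, at every prescribed response level, a nonlinear design can gain any factor below 5/4.

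## 1 Introduction

A vibration energy harvester draws power from the motion of a mass relative to a moving base. Ambient motion is rarely confined to one frequency, and nonlinear springs have often been proposed as a way of using more of its spectrum [1, 2]. Their reported benefit depends strongly on the excitation and on the linear device chosen for comparison; see [3] for a recent account.

Joo and Sapsis [4] made the comparison objective by optimizing each class of single-degree-of-freedom (SDOF) oscillators at fixed mean square displacement. They proved that the linear class is optimal for monochromatic and white-noise excitation. They found the same ordering numerically for the Pierson–Moskowitz spectrum and argued that it should hold for any colored noise.

The white-noise case is well understood through the work of Halvorsen [5] and Langley [6]. Less is known for colored noise. Daqaq's approximate analysis [7] indicates that a hardening spring lowers the power under band-pass noise. Langley [8] derived a bound in terms of the spectral peak for narrow-band excitation and related its wider validity to the first Wiener kernel, which in general must be simulated or measured [9]. Limits for ideal controlled harvesters [10, 11] allow forces that a spring and a damper cannot produce. To our knowledge, the comparison posed in [4] has not been decided for any colored spectrum.

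Here we decide it in both directions. We first derive a correlation inequality that holds for all springs, with no closure approximation or small parameter. From it we obtain exact linear optimality for a three-parameter family of spectra containing white noise, and a sharp power bound for a wider family. We then construct Gaussian excitations for which every linear design is inferior to a nonlinear one.

## 2 Quantification of the correlation between response and excitation

We consider the relative displacement $q$ of an oscillator on a base with displacement $h$. Per unit mass,

$$\ddot q+\lambda\dot q+F(q)=f,\qquad f=-\ddot h,\qquad \lambda>0. \tag{1}$$

We write $v=\dot q$ and $F=V'$. The letters $c,C$ denote positive constants. A *design* is a pair $(\lambda,F)$ where $F$ is twice continuously differentiable and, for some $r\ge1$,

$$qF(q)\ge c|q|^{r+1}-C,\qquad |F|+|F'|+|F''|\le C(1+|q|^r).$$

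This includes every polynomial of odd degree with positive leading coefficient, and hence the three classes of [4]. A *linear design* has $F=kq$ with $k>0$.

To allow a white-noise component, we take $f=f_0+\dot f_1$, where $(f_0,f_1)$ is a centered stationary Gaussian process with continuous paths. With $p=v-f_1$, the state $X=(q,p)$ obeys the ordinary differential equation

$$\dot q=p+f_1,\qquad \dot p=-\lambda(p+f_1)-F(q)+f_0. \tag{2}$$

The initial state is independent of the excitation and has a bounded density of compact support.

For small $\epsilon>0$, Young's inequality shows that $L=p^2/2+V+\epsilon qp$ satisfies

$$\dot L\le-cL+C(1+|f_0|+|f_1|)^{r+1}.$$

All moments of $X$ are therefore bounded for $t\ge0$. The corresponding bound on $|\dot L|$, linear in $|L|$, shows that solutions also exist for all negative times.

### 2.1 Harvested power and size

A bar denotes the limit of $T^{-1}\int_0^T\mathbb E[\,\cdot\,]\,dt$ along a sequence $T\to\infty$ on which the time-averaged laws converge. Our results hold for every such sequence. When a statistical steady state is reached, the bar is the usual steady-state mean. Time derivatives of quantities with bounded moments average to zero. We put $\|u\|^2=\overline{u^2}$.

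Following [4], the harvested power, size and response level are

$$P=\lambda\|v\|^2,\qquad d=\|q\|,\qquad \mathcal B=d^2/\overline{h^2}.$$

The power density of a class is $\rho_e=\sup P/(\omega_h^3d^2)$, where the supremum is taken at fixed size and $\omega_h$ is a characteristic frequency of the source. Comparing power densities thus means comparing powers at equal $d$. This remains meaningful when $\overline{h^2}$ is infinite, as it is for white noise.

Let $S$ be the two-sided spectrum of $f$, normalized so that its integral is the variance. For a linear design, with $\chi=(k-\omega^2+i\lambda\omega)^{-1}$,

$$d^2=\int|\chi|^2S\,d\omega,\qquad P=\int\lambda\omega^2|\chi|^2S\,d\omega, \tag{3}$$

$$\int\lambda\omega^2|\chi|^2d\omega=\pi,\qquad \lambda\omega^2|\chi|^2\le\min\Big(\frac1\lambda,\frac{|\omega|}{2|k-\omega^2|}\Big). \tag{4}$$

### 2.2 Correlation bound

The flow of (2) contracts area at rate $\lambda$, whatever the spring. This limits the information that the state can hold about the excitation. Related bounds on learning rates are known in stochastic thermodynamics [12, 13]. Our proof uses Föllmer's entropy approach to time reversal [14] and a forward–backward decomposition in the manner of Lyons and Zheng [15].

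Let $y$ be a centered stationary Gaussian process with continuous paths, unit variance and square-integrable covariance $R$. Put $Z(\omega)=\int_0^\infty R(t)e^{-i\omega t}dt$, and suppose that for some $w>0$

$$w|Z(\omega)|^2\le\operatorname{Re}Z(\omega)\quad\text{for almost every }\omega. \tag{5}$$

The Ornstein–Uhlenbeck process, $R=e^{-w|t|}$, satisfies (5) with equality.

**Theorem 1.** *Let $f_0=ay$ and $f_1=by$, where $a,b$ are constants and $y$ satisfies (5). For every design and every continuously differentiable function $\xi(q,p)$ of polynomial growth,*

$$\big(\overline{\xi y}\big)^2\le\frac{\lambda}{\lambda+w}\|\xi\|^2,\qquad \|y-\xi\|^2\ge\frac{w}{\lambda+w}. \tag{6}$$

**Proof.** By (5), the matrix

$$\frac1{2\pi}\begin{pmatrix}2\operatorname{Re}Z&\sqrt{2w}\,Z\\ \sqrt{2w}\,Z^*&1\end{pmatrix}$$

is nonnegative, so it is a spectral density. On an enlarged probability space there is therefore a standard Brownian motion $N$, jointly Gaussian with $y$, such that

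$$\mathbb E[y(t)\dot N(s)]=\sqrt{2w}\,R(t-s)\mathbf 1_{t>s}.$$

We take $(y,N)$ independent of $X_0$. The increments of $N$ after time $t$ are then independent of the history of $(X,y,N)$ up to $t$.

Define $\widetilde N(t)=N(t)-\sqrt{2w}\int_0^ty\,ds$. Expanding the covariances gives

$$\mathbb E\big[\dot{\widetilde N}(t)\dot{\widetilde N}(s)\big]=\delta(t-s),\qquad \mathbb E\big[y(t)\dot{\widetilde N}(s)\big]=-\sqrt{2w}\,R(t-s)\mathbf 1_{t<s}.$$

For fixed $T$, the process $B_\tau=\widetilde N(T-\tau)-\widetilde N(T)$ is thus a Brownian motion in the filtration generated by $B_\tau$ and $y(T-\tau)$.

Let $\mathbb P$ be the joint law of $X_T$ and the path $(y,N)$ on $[0,T]$. Let $\mathbb Q$ give the path the same law, but make $X_T$ an independent standard normal vector. Under either law, $X_t$ is recovered by solving (2) backwards. For each path, the map $X_0\mapsto X_T$ is a diffeomorphism with Jacobian $e^{-\lambda T}$. Hence $d\mathbb P/d\mathbb Q\le C\exp(\lambda T+|X_T|^2/2)$, and

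$$\mathbb E_{\mathbb P}\log\frac{d\mathbb P}{d\mathbb Q}\le\lambda T+O(1). \tag{7}$$

Put $\kappa=\overline{\xi y}$ and $u_t=\xi(X_t)-\kappa y(t)$. Under $\mathbb Q$ we may add $X_T$ to the backward filtration, and $B$ remains a Brownian motion. Then $I=\int_0^Tu_{T-\tau}\,dB_\tau$ is an Itô integral, and for every real $\theta$,

$$\mathbb E_{\mathbb Q}\exp\Big(\theta I-\frac{\theta^2}2\int_0^Tu_t^2dt\Big)\le1.$$

Jensen's inequality and (7) give

$$\mathbb E_{\mathbb P}\Big[\theta I-\frac{\theta^2}2\int_0^Tu_t^2dt\Big]\le\lambda T+O(1). \tag{8}$$

The part of $I$ containing $\kappa y$ depends only on $(y,N)$, so it has mean zero under both laws. Since $\xi(X_t)$ is continuously differentiable in $t$, the other part is the pathwise integral

$$-\int_0^T\xi\,d\widetilde N=\sqrt{2w}\int_0^T\xi y\,dt-\int_0^T\xi\,dN.$$

Under $\mathbb P$ the last term is a forward Itô integral of mean zero. Dividing (8) by $T$, we obtain

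$$\theta\sqrt{2w}\,\kappa-\frac{\theta^2}{2}\big(\|\xi\|^2-\kappa^2\big)\le\lambda\quad\text{for all }\theta.$$

Therefore $w\kappa^2\le\lambda(\|\xi\|^2-\kappa^2)$, which is the first inequality. The second follows by inserting it in $\|y-\xi\|^2=1-2\kappa+\|\xi\|^2$ and completing the square. ∎

## 3 Quantification of the optimal performance

### 3.1 SDOF harvester under first-order colored noise

The general first-order rational spectrum is

$$S(\omega)=\frac1\pi\Big(z+\frac{mw}{w^2+\omega^2}\Big),\qquad w>0,\quad z\ge0,\quad m\ge-zw, \tag{9}$$

where we exclude $S\equiv0$. It covers white noise ($m=0$), exponentially correlated base acceleration ($z=0$) and exponentially correlated base velocity ($m=-zw$).

**Theorem 2.** *Under (9), the supremum of the power over all designs of any given size equals the supremum over linear designs of that size. If $m>0$, every design is matched or exceeded by the linear design with the same damping and size. If also $z=0$, a match requires $\|F(q)-kq\|=0$ for some $k$.*

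**Proof.** Let $dy=-wy\,dt+\sqrt{2w}\,dN$. The excitation $f=ay+b\dot y$ has spectrum (9) when $a^2=m+zw$ and $b^2=z/w$. Put $\beta=\overline{qy}$, $\nu=\|v\|$ and $\Delta=P-z$. Averaging the Itô differentials of $q^2$, $qy$ and $v^2/2+V$ gives

$$\overline{qv}=0,\qquad \overline{vy}=w\beta,\qquad \Delta=\lambda\nu^2-z=(a-bw)w\beta. \tag{10}$$

We now project $y$ onto the span of $q$ and $p=v-by$. Halvorsen [5] used a similar projection for the electrical variable under white noise. The Gram determinants of $(q,p,y)$ and $(q,p)$ are

$$G_3=d^2\nu^2-\beta^2\nu^2-w^2\beta^2d^2,\qquad G_2=d^2(\nu^2-2bw\beta+b^2)-b^2\beta^2.$$

The second inequality in (6) gives $(\lambda+w)G_3\ge wG_2$. By (10), this reads

$$d^2\big[(a+bw)w\beta-(\lambda+w)w^2\beta^2\big]\ge\beta^2\big[(\lambda+w)\nu^2-z\big].$$

Multiply by $w^2(a-bw)^2$ and use $a^2-b^2w^2=m$. Whenever $\Delta>0$, we obtain

$$(\lambda+w)\Delta+\frac{\Delta\,[(\lambda+w)\Delta+wz]}{\lambda w^2d^2}\le m. \tag{11}$$

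For a linear design, the integrals (3) give

$$\Delta=\frac{mw}{k+\lambda w+w^2},\qquad d^2=\frac{(\lambda+w)\Delta+wz}{\lambda kw}. \tag{12}$$

Suppose $m>0$. The values (12) give equality in (11), and at fixed $\lambda$ each size is attained by exactly one $k$. The left side of (11) increases with $\Delta>0$, so the linear design is optimal at that damping and size.

Suppose $m\le0$. Then (11) forces $P\le z$ for every design. For each $k$, continuity in (12) provides a damping with the prescribed size. As $k\to\infty$, the resulting power tends to $z$.

Finally, suppose $z=0$ and equality holds in (11). Put $\alpha=P/(wd^2)$ and $\eta=f-\alpha q-\lambda v$. By (10),

$$\|\eta\|^2=m-\frac{P^2}{w^2d^2}-\lambda P=\frac{mw}{\lambda+w}.$$

This is the least value allowed by (6), so $\eta$ is orthogonal to every function $\xi$ in Theorem 1. Take $\phi=F-kq$ with $k=\alpha(\lambda+w)/\lambda$. Averaging the differentials of $\phi v$ and $\phi f$ gives

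$$\overline{\phi f}=\overline{\phi F}-\overline{\phi'v^2},\qquad \overline{\phi'vf}=w\,\overline{\phi f}.$$

Also $\overline{\phi v}=\overline{q\phi'v}=0$. Consequently

$$0=\overline{\eta\,[(\lambda+w)\phi-\phi'v]}=\lambda\overline{\phi F}-\alpha(\lambda+w)\overline{\phi q}=\lambda\|\phi\|^2.\qquad∎$$

For $z=0$ the optimum is explicit. Inequality (11) becomes

$$\frac{P^2}{w^2d^2}\le\frac{m\lambda}{\lambda+w}-\lambda P,$$

and the right side has maximum $(\sqrt m-\sqrt{wP})^2$ over $\lambda$. As for white noise in [4], reference scales must be assigned. Taking $\omega_h=w$ and $\overline{h^2}=m/w^4$, we find over all springs

$$\rho_e(\mathcal B)=\frac14\Big(\sqrt{1+4\mathcal B^{-1/2}}-1\Big)^2. \tag{13}$$

This behaves as $\mathcal B^{-1/2}$ for small devices and as $\mathcal B^{-1}$ for large ones. It joins the monochromatic and white-noise laws of [4] in one exact curve.

### 3.2 SDOF harvester under band-pass noise

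We next consider mixtures of band-pass spectra with a common center $\Omega\ge0$:

$$S(\omega)=\frac{\sigma^2}{\pi}\int_0^\infty\frac{\gamma\,\mu(d\gamma)}{\gamma^2+(\omega-\Omega^2/\omega)^2},\qquad \frac1w=\int_0^\infty\frac{\mu(d\gamma)}\gamma<\infty. \tag{14}$$

Here $\mu$ is a probability measure, and we assume that $f$ has continuous paths. The case $\Omega=0$ consists of the integrable completely monotone covariances.

**Theorem 3.** *If $f=\sigma y$ and $y$ satisfies (5), every design obeys*

$$P\le\frac{\sigma^2}{\lambda+w}. \tag{15}$$

*This applies to (14), for which the supremum of $P$ over all designs is $\pi\sup S$ and is approached by linear designs. If $\mu$ is a point mass and $\Omega>0$, the spring $F=\Omega^2q$ attains (15) at every damping.*

**Proof.** The energy balance gives $P=\overline{vf}$. Taking $\xi=v$ in (6), we find $P^2\le\sigma^2P/(\lambda+w)$, which proves (15).

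For (14), put $x=\omega-\Omega^2/\omega$. Then $Z=\int(\gamma+ix)^{-1}\mu(d\gamma)$, and the Cauchy–Schwarz inequality gives

$$|Z|^2\le\int\frac{\mu(d\gamma)}{\gamma}\int\frac{\gamma\,\mu(d\gamma)}{\gamma^2+x^2}=\frac{\operatorname{Re}Z}{w}.$$

Thus $P<\sigma^2/w=\pi\sup S$. With $k=\Omega^2$, or $k\to0$ when $\Omega=0$, formula (3) gives $P=\sigma^2\int(\lambda+\gamma)^{-1}\mu(d\gamma)$. This tends to $\sigma^2/w$ as $\lambda\to0$, and equals the bound (15) for a point mass. ∎

The value $\pi\sup S$ is Langley's bound [8]. For the spectra (14), Theorem 3 proves it at every bandwidth and lowers it by the factor $w/(\lambda+w)$. The last assertion gives an exact form, for arbitrary springs, of the conclusion in [7].

## 4 Quantification of the nonlinear advantage

We now show that linear optimality can fail when the source has two time scales. In both constructions $h$ is stationary and Gaussian with finite variance. It has a spectral density and is therefore ergodic, as assumed in [4].

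### 4.1 Duffing harvester under two-band excitation

Consider a strong slow force together with a weak vibration near frequency one. A small linear harvester must be too stiff, or too heavily damped, to resonate with the vibration. A hardening spring can contain the slow force and still resonate whenever that force is near zero.

**Theorem 4.** *For every $K\ge1$ there are a band-limited Gaussian excitation and a damping $\lambda$ with the following property. If $d$ is the size of the design $F=q+q^3$, its power exceeds $K$ times that of every linear design of size at most $Kd$.*

**Proof.** Let $f=s+\varepsilon g$, with $s$ and $g$ independent, and put $\eta=\varepsilon^3$ and $M=(8K)^{3/2}$. The process $s$ has variance $M^2$ and a flat spectrum on $\eta\le|\omega|\le2\eta$. The process $g$ has unit variance and a flat spectrum on $1-\eta\le|\omega|\le1$. We fix a small $\lambda\le1$ and then let $\varepsilon\to0$. Implied constants may depend on $M$ and $\lambda$.

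*Size of the Duffing design.* Define $x$ by $x+x^3=s$, and put $u=q-x$. Then $|x|\le\min(|s|,|s|^{1/3})$ and $\|\dot x\|\le\|\dot s\|\le2M\eta$. Equation (1) becomes

$$\ddot q+\lambda v+u+n=\varepsilon g,\qquad n=3x^2u+3xu^2+u^3. \tag{16}$$

Note that $un\ge u^4/4$. Since $s\dot x$ is the derivative of $V(x)$, we have $\overline{sv}=-\overline{\dot su}$. The energy balance and the average of (16) multiplied by $u$ give, respectively,

$$\lambda\|v\|^2\le\varepsilon\|v\|+2M\eta\|u\|,$$

$$\|u\|^2+\tfrac14\overline{u^4}\le\|v\|^2+2M\eta\|v\|+(\varepsilon+2M\lambda\eta)\|u\|.$$

The second inequality implies $\|u\|\le\|v\|+\varepsilon+O(\eta)$. Substituting in the first, and then returning to the second, we obtain

$$\|v\|+\|u\|=O(\varepsilon),\qquad \overline{u^4}=O(\varepsilon^2). \tag{17}$$

In particular $d\le M^{1/3}+O(\varepsilon)\le2M^{1/3}$, so $Kd\le M/4$.

*Power of the Duffing design.* Choose a smooth function $0\le\vartheta\le1$ that equals one for $|s|\le\sqrt\lambda/2$ and vanishes for $|s|\ge\sqrt{\lambda/3}$. Put $\psi=\vartheta(s)g$ and $\rho=\mathbb E\,\vartheta(s)$. The Gaussian density of $s$ and independence give

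$$\rho\ge\frac{\sqrt\lambda}{3M},\qquad \overline{\psi g}=\rho,\qquad \|\psi\|\le\sqrt\rho.$$

The spectral supports give $\|\dot\psi\|=O(1)$ and $\|\ddot\psi+\psi\|=O(\eta)$. Integrating by parts,

$$\overline{\psi(\ddot q+u)}=\overline{(\ddot\psi+\psi)u}-\overline{\dot\psi\dot x}=O(\eta).$$

Wherever $\psi\ne0$ we have $3x^2\le\lambda$. Hölder's inequality and (17) therefore give $|\overline{\psi n}|\le\lambda\sqrt\rho\,\|u\|+O(\varepsilon^{3/2})$. Multiplying (16) by $\psi$ and averaging, we find

$$\varepsilon\rho\le\lambda\sqrt\rho\,(2\|v\|+\varepsilon)+O(\varepsilon^{3/2}).$$

Take $\lambda$ small enough that $\sqrt\rho\ge4\lambda$. For small $\varepsilon$ it follows that $\|v\|\ge\varepsilon\sqrt\rho/(3\lambda)$, and so

$$P\ge\frac{\varepsilon^2}{27M\sqrt\lambda}. \tag{18}$$

*Linear designs.* Consider a linear design with stiffness $k$, damping $\lambda'$ and size at most $M/4$. By (3), its response to $s$ alone forces $k+4\eta^2+2\lambda'\eta\ge4$. For $\eta\le1/4$, either $k\ge2$ or $\lambda'\ge1$. In both cases (4) limits the power from $\varepsilon g$ to $\varepsilon^2$.

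The power from $s$ is $-\overline{\dot sq}\le M^2\eta/2$. The total is thus at most $2\varepsilon^2$ for small $\varepsilon$. Comparison with (18) proves the claim once $54KM\sqrt\lambda<1$. ∎

### 4.2 SDOF harvester on a two-mode base

The base displacement in Theorem 4 is large, so the response level is small. To reach every response level, we let $h=h_1+h_2$ be the motion of a structure with two independently driven modes,

$$\ddot h_j+w_j\dot h_j+\Omega_j^2h_j=-\sqrt{2z_j}\,\dot W_j,\qquad j=1,2. \tag{19}$$

Their variances and acceleration spectra are

$$\overline{h_j^2}=\frac{z_j}{w_j\Omega_j^2},\qquad S_j=\frac{z_j}{\pi}\,\frac{\omega^4}{(\Omega_j^2-\omega^2)^2+w_j^2\omega^2}.$$

Put $z=z_1+z_2$ and $g=\sum_j(w_j\dot h_j+\Omega_j^2h_j)$. Then $f=g+\sqrt{2z}\,\dot W$ for a standard Brownian motion $W$. Averaging the differentials of the energy and of $qg$ gives, for every design,

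$$P=z+\overline{q(\zeta_1+\zeta_2)},\qquad \zeta_j=(w_j^2-\Omega_j^2)\dot h_j+w_j\Omega_j^2h_j. \tag{20}$$

A mass held very near $q=0$ thus still harvests about $z$. A narrow potential well lets one device alternate between this state and a large linear oscillation. The following statement is proved in Appendix I.

**Lemma 1.** *Under (19), let a linear design have size $d_0$ and power $P_0$. For every $0<\theta<1$ there are designs of size $\sqrt\theta\,d_0$ whose power is arbitrarily close to $\theta P_0+(1-\theta)z$. Their potentials are smooth, even and monostable.*

**Theorem 5.** *For every $\mathcal B>0$ and every $1<K<5/4$, there are an excitation (19) and a design of response level $\mathcal B$ whose power exceeds $K$ times that of every linear design of response level at most $\mathcal B$.*

**Proof.** Put $\ell=\mathcal B^{-1/2}$ and choose

$$(\Omega_1,w_1,z_1)=(1,\ 1/n,\ \ell^2/n),\qquad (\Omega_2,w_2,z_2)=(n,\ 2n,\ \ell).$$

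As $n\to\infty$ we have $z\to\ell$ and $\overline{h^2}\to\ell^2$. The size $d_n$ corresponding to $\mathcal B$ tends to one.

The power of a linear design of size at most $d_n$ is a sum $P_1+P_2$ over the two modes. Since $\|\zeta_1\|\to\ell$, identity (20) applied to the first mode gives $P_1\le\ell+o(1)$. Since $S_2\le(\ell/\pi)\,\omega^2/(\omega^2+n^2)$, formula (12) gives

$$P_2\le\ell\,\frac{k+\lambda n}{k+\lambda n+n^2}\le\ell.$$

If $k\le n$ and $\lambda\le\sqrt n$, then $P_2=o(1)$. Otherwise, (4) gives $\lambda\omega^2|\chi|^2=o(1)$ on $|\omega|\le2$. The mass of $S_1$ on that interval is at most $16\ell^2$, and $S_1\le2z_1/\pi$ outside it, so $P_1=o(1)$. Hence $P\le\ell+o(1)$ uniformly over these linear designs.

Now take the larger linear design $k=1$, $\lambda=\ell/2$. The spectrum of $h$ concentrates at $\omega=\pm1$, so (3) gives $d_0^2\to4$ and $P_0\ge2\ell-o(1)$. Apply Lemma 1 with $\theta=d_n^2/d_0^2\to1/4$. It provides a design of size exactly $d_n$ with power at least

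$$\tfrac14(2\ell)+\tfrac34\ell-o(1)=\tfrac54\ell-o(1).\qquad∎$$

### 4.3 Comparison of the different excitations

Table 1 summarizes the results.

**Table 1.** Ratio of the optimal power over all springs to the optimal linear power.

| Excitation | Held fixed | Ratio |
|---|---|---|
| Monochromatic or white noise [4] | Size | 1 |
| Any first-order spectrum | Size | 1 |
| Single band-pass peak | Damping | 1 |
| Mixtures (14) | Nothing | 1 |
| Suitable two-band spectra | Size | Arbitrarily large |
| Suitable two-mode bases | Any prescribed $\mathcal B$ | Above any $K<5/4$ |

## 5 Conclusions

We have shown that the optimality of the linear harvester depends on the shape of the spectrum, and cannot be inferred from the monochromatic and white-noise extremes. For first-order spectra no spring improves on the linear one, and for exponentially correlated acceleration the optimal power density is (13). For sources with two time scales, a passive nonlinear spring can be better at any prescribed response level. At small response levels its advantage has no universal bound.

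These results do not decide the Pierson–Moskowitz case, and they do not contradict the computations for it in [4]. It also remains open whether the nonlinear advantage is bounded when the response level is held fixed.

## Appendix I: Proof of Lemma 1

Keep the stiffness $k$ and damping $\lambda$ of the linear design. For $H\ge0$ and $0<\delta\le1$, set

$$V(q)=\tfrac12kq^2-H\,U(q/\delta),\qquad U(s)=e^{-s^2/(1-s^2)}\,\mathbf 1_{|s|<1}.$$

Then $qV'\ge kq^2$. We call $|q|\le\delta$ the well. With $Y=(h_1,\dot h_1,h_2,\dot h_2)$, the process $(q,v,Y)$ is a diffusion. Its energy $E=v^2/2+V$ satisfies

$$dE=(z+vg-\lambda v^2)\,dt+\sqrt{2z}\,v\,dW. \tag{21}$$

**Stationary law.** Limits of the time-averaged laws are stationary. A smooth diffusion has at most one stationary law if the parabolic Hörmander condition holds at a point accessible from every state [16, Ch. 6].

The origin is accessible because it attracts the noise-free motion. In the absolute coordinate $x=q+h$, the linearization there consists of (19) and

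$$\ddot x+\lambda\dot x+\kappa x=\lambda\dot h+\kappa h,\qquad \kappa=V''(0)>0.$$

It is controllable, since $\lambda s+\kappa$ and $s^2+\lambda s+\kappa$ have no common root. This gives the Hörmander condition at the origin, so the stationary law is unique.

We need moment bounds independent of $H$ and $\delta$. Put $Q=q^2+v^2$ and $L=E+\epsilon qv$, with $\epsilon$ small. The drift of $L$ is at most $-cQ+C(1+|Y|^2)$. Both $L$ and its quadratic variation rate are at most $CQ$. Stationarity of $L$ and of $L_+^3$ gives

$$\overline Q\le C,\qquad \overline{QL_+^2}\le C\,\overline{(1+|Y|^2)L_+^2}+C\,\overline{QL_+}.$$

Young's inequality and $L_+\le CQ$ then bound $\overline{QL_+^2}$. Outside the well $L\ge cQ$, so $\overline{q^6}\le C$.

The stationary laws are therefore tight, and $\overline{q^2}$ and $\overline{q\zeta_j}$ pass to weak limits. By uniqueness, $d$ is continuous in $H$ at fixed $\delta$. Below, $\Pi$ denotes the restriction to $\{q\ne0\}$ of a weak limit of stationary laws.

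**Thin wells.** Suppose $\delta\to0$ and $\delta\sqrt H\to0$. Let the mass enter the well with speed in $[c,1/c]$. Stop it when it exits or when $E$ has changed by $c^2/4$. Until then $v^2\ge c^2/2$, so the motion is monotone and lasts a time $O(\delta)$. Moreover,

$$\int v^2dt=\int|v|\,|dq|=O\big(\delta(1+\sqrt H)\big)\to0.$$

By (21), the change in $E$ tends to zero in probability. The mass thus crosses the well with a vanishing change of velocity.

Start the linear system at a state with $q\ne0$. Almost surely $q(1)\ne0$ and $q$ has finitely many zeros in $[0,1]$, all simple. This follows from Bulinskaya's lemma: a continuously differentiable process with locally bounded one-time densities almost surely has no double zero [17].

Between crossings, the nonlinear and linear equations coincide. Their time-one states therefore converge to each other in probability, also when the initial states converge.

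Let $\mathcal T$ be the time-one transition kernel of the linear system. Stationarity and Fatou's lemma give $\int\varphi\,d\Pi\ge\int\mathcal T\varphi\,d\Pi$ for every continuous $\varphi\ge0$ with compact support in $\{q\ne0\}$. The measures $\Pi$ and $\Pi\mathcal T$ have equal mass on that set, so they coincide. Since the linear system is stable, $\Pi$ is a multiple $\theta'$ of its stationary law. By (20), along the subsequence,

$$d^2\to\theta'd_0^2,\qquad P\to z+\theta'(P_0-z). \tag{22}$$

**Deep wells.** Now fix $a=\delta\sqrt H>0$ and let $H\to\infty$. We show that $\Pi=0$, and hence $d\to0$.

From any state with $q\ne0$, the linear motion has a simple zero before time one with positive probability. That state therefore has a neighborhood $O$, bounded away from $q=0$, with the following property for some $c>0$ and all large $H$. From $O$, with probability at least $c$, the mass enters the well before time one with speed in $[c,1/c]$ and $|Y|\le1/c$.

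Restart time at this entry, so that $0\le E_0\le c^{-2}$. Put

$$\tau_t=\int_0^tv^2ds,\qquad J_t=\int_0^t\Big(z+\frac{g^2}{2\lambda}\Big)ds.$$

By a time change, $\int_0^tv\,dW=B(\tau_t)$ for a standard Brownian motion $B$. Equation (21) gives

$$\big|E_t-E_0-\sqrt{2z}\,B(\tau_t)+\lambda\tau_t\big|\le\tfrac12\lambda\tau_t+J_t. \tag{23}$$

Thus, while $t$ and $\tau_t$ remain bounded, $E_t$ is bounded in probability uniformly in $H$.

The spring force points towards $q=0$. With probability tending to one, the mass therefore reaches the center in time $O(\delta)$. On arrival $\tau>a/2$, again with probability tending to one. Indeed, if $\tau\le a/2$ then $E$ is bounded in probability. Since $2U(1/2)>1$, this gives $v^2>H$ on $|q|\le\delta/2$, and traversing that last stretch contributes more than $a/2$ to $\tau$.

The event

$$\sqrt{2z}\,B(\tau)\le\tfrac14\lambda\tau-c^{-2}-2\quad\text{for all }\tau\ge a/2$$

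has a probability $c'>0$ independent of $H$. On this event, after the arrival, (23) gives

$$E_t\le-2-\tfrac14\lambda\tau_t+J_t. \tag{24}$$

Choose $t_0>0$ so that $J_{t_0}\le1$ except with probability at most $c'/4$. On the intersection of these events, $E\le-1$ from the arrival until $t_0$. Negative energy confines the mass to the well.

We claim that $\tau_{t_0}\to\infty$ in probability on this intersection. Otherwise, along a subsequence and with probability bounded below, $\tau_{t_0}$ is bounded and $-C\le E\le-1$ over that time interval. In this energy range, with $s=q/\delta$,

$$1\le HU(s)\le\tfrac12v^2+C,\qquad qV'\ge HU(s)\,\frac{2s^2}{(1-s^2)^2}.$$

If $v$ stays bounded as $H\to\infty$, then $|s|\to1$. Hence $v^2+qV'\to\infty$ uniformly in this energy range. However, $|qv|\le\sqrt2\,a$ there, and Itô's formula for $qv$ gives

$$\int(v^2+qV')\,dt\le2\tau_{t_0}+O(1)$$

in probability over the same interval. This contradiction proves the claim.

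It now follows from (24) that, for each fixed integer $T$ and all large $H$, a mass starting in $O$ lies in the well throughout the original time interval $[1,T]$ with probability at least $cc'/2$. The events

$$\{\text{in }O\text{ at time }j,\ \text{and in the well throughout }[j+1,j+T]\},\qquad j=0,\dots,T-1,$$

are disjoint. The stationary probability of $O$ is therefore at most $2/(cc'T)$ for large $H$. Since $T$ is arbitrary, $\Pi(O)=0$. Such neighborhoods cover $\{q\ne0\}$, so $\Pi=0$.

**Choice of the well.** For each small $a$, the last step provides $H_a\ge1$ such that $d^2<\theta d_0^2$ when $H=H_a$ and $\delta=a/\sqrt{H_a}$. Keep this $\delta$ and lower $H$ to zero, where $d=d_0$. By continuity, some intermediate depth gives $d^2=\theta d_0^2$ exactly.

These wells satisfy $\delta\le a$ and $\delta\sqrt H\le a$. As $a\to0$, (22) applies with $\theta'=\theta$, and the power tends to $\theta P_0+(1-\theta)z$. ∎
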